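\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\Real}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\mun}{\mu^{\otimes n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Optimal Correlation Inequality for Increasing Sets]{Geometric Influences and the Optimal Correlation Inequality for Increasing Sets}
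\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the smallest possible covariance of two increasing sets in Gaussian space with prescribed geometric influences. The answer is an explicit sum over the coordinates, ordered by the ratio of their two influences. The lower bound also holds on the discrete cube. It contains Talagrand's inequality, the Keller--Mossel--Sen inequality, and the Kalai--Keller--Mossel inequality for similar families, and it needs no symmetry assumption. We also find the sharp form of Talagrand's inequality in both spaces: if $W$ is the inner product of the first-level Fourier coefficients, the optimal denominator is $2\log(1/W)+\log\log(1/W)+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def:m}
Let $\mu$ be the standard Gaussian measure on $\Real$, with density $\phi$, distribution function $\Phi$ and tail $\bar\Phi=1-\Phi$. Throughout, $\Omega$ denotes either the Gaussian space $(\Real^n,\mun)$ or the cube $\{-1,1\}^n$ with the uniform measure, and all sets and functions are Borel. For $f\in L^2(\Omega)$ put
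\[
m(f)=\E[xf(x)]\in\Real^n .
\]
A function is \emph{increasing} if it is nondecreasing in each coordinate, and a set $A$ is increasing if $\1_A$ is. The \emph{influence vector} of an increasing set $A$ is $m(A)=m(\1_A)$. We write $\cov(A,B)$ for $\cov(\1_A,\1_B)$.
\end{definition}

In Gaussian space, a fiber of an increasing set in direction $i$ is a half-line with some endpoint $y\in[-\infty,\infty]$. Its Minkowski content and its first moment both equal $\phi(y)$. Hence $m_i(A)$ is the \emph{geometric influence} $I_i^{\mathcal G}(A)$ of Keller, Mossel and Sen~\cite{KMS1,KMS2}. On the cube, $m_i(A)$ is half of the usual influence. In both spaces $|m(A)|\le1/2$, where $|\cdot|$ is the Euclidean norm. In Gaussian space the possible influence vectors are exactly the nonnegative vectors of norm at most $1/\sqrt{2\pi}$.

By the Harris--FKG inequality~\cite{Harris,FKG}, increasing sets have nonnegative covariance. Two basic estimates quantify this in terms of influences. In the statements below,
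\[
a=m(A),\qquad b=m(B),\qquad W=\ip ab ,
\]
and $c$ denotes a positive universal constant.

\begin{theorem}[Talagrand; Keller--Mossel--Sen]\label{thm:old}
For all increasing $A,B\subset\Omega$,
\begin{align}
\cov(A,B)&\ge c\,\frac{W}{\log(e/W)},\label{eq:tal}\\
\cov(A,B)&\ge c\sum_{i=1}^n\frac{a_ib_i}{\sqrt{\log(e/a_i)\log(e/b_i)}}.\label{eq:kms}
\end{align}
\end{theorem}

Talagrand~\cite{Tal} proved \eqref{eq:tal} on the cube. Its Gaussian version and the bound \eqref{eq:kms} are from~\cite{KMS2}. Neither bound implies the other, and \cite[Section~6]{KMS2} asks for one inequality with the advantages of both. Kalai, Keller and Mossel~\cite{KKM} found one under an additional hypothesis.

\begin{theorem}[Kalai--Keller--Mossel]\label{thm:kkm}
If $A,B\subset\{-1,1\}^n$ are increasing and \emph{similar}, meaning that $a$ and $b$ are proportional, then
\begin{equation}\label{eq:kkm}
\cov(A,B)\ge c\,\frac{W}{\sqrt{\log(e/|a|^2)\log(e/|b|^2)}} .
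\end{equation}
\end{theorem}

They also showed that \eqref{eq:kkm} is false without similarity. Other refinements use more information than the influences. These include full symmetry of one set~\cite{KKM}, second-level Fourier coefficients (Eldan~\cite{Eldan}, and Chang, Li, Wang and Wang~\cite{CLWW}), sub- or supermodularity (Chang and Chen~\cite{CC}), and the whole Fourier spectrum, as in the proof of Chv\'atal's conjecture by Chang, Liu and Liu~\cite{CLL}. Chen and Dai~\cite{CD} proved \eqref{eq:kkm} for pairs of Gaussian half-spaces.

\medskip

In this paper we find the best bound that the influences alone can give in Gaussian space. It is expressed by the following quantity.

\begin{definition}\label{def:psi}
Let $a,b\in[0,\infty)^n$ have norms at most $1$. Discard the coordinates with $a_i=b_i=0$, and order the others so that $a_i/b_i\in[0,\infty]$ is nondecreasing, breaking ties arbitrarily. Put
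\[
S_i=\sum_{j\le i}a_j^2,\qquad S_i'=\sum_{j\ge i}b_j^2,\qquad
\Psi(a,b)=\sum_{i:\,a_ib_i>0}\frac{a_ib_i}{\sqrt{\log(e/S_i)\log(e/S_i')}} .
\]
\end{definition}

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that for all increasing $A,B\subset\Omega$,
\[
\cov(A,B)\ge c\,\Psi\big(m(A),m(B)\big).
\]
\end{theorem}

This implies \eqref{eq:tal}, \eqref{eq:kms} and \eqref{eq:kkm}, and it answers the question of~\cite{KMS2}; see Section~\ref{sec:compare}. Our second result shows that the bound is attained for every pair of influence vectors away from the extreme norm $1/\sqrt{2\pi}$. The sets lie in the given dimension and have exactly the given influences.

\begin{theorem}\label{thm:tight}
For each $r<1/\sqrt{2\pi}$ there is a constant $C_r$ with the following property. For every $n$ and all $a,b\in[0,\infty)^n$ with $|a|,|b|\le r$, there are increasing sets $A,B\subset\Real^n$ such that
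\[
m(A)=a,\qquad m(B)=b,\qquad \cov(A,B)\le C_r\,\Psi(a,b).
\]
\end{theorem}

The statement is false for $r=1/\sqrt{2\pi}$ (Remark~\ref{rem:endpoint}). Our third result concerns bounds in terms of $W$ alone. Here we determine the denominator in Talagrand's inequality up to an additive constant.

\begin{theorem}\label{thm:sharp}
Let $A,B\subset\Omega$ be increasing with $W>0$, and put $L=\log(1/W)$. Then
\[
\cov(A,B)\ge\frac{W}{2L+\log L+100}.
\]
Conversely, both in Gaussian space and on the cube there are increasing sets with $W$ arbitrarily small and $\cov(A,B)<W/(2L+\log L-6)$.
\end{theorem}

Thus the best constant in \eqref{eq:tal} tends to $1/2$ as $W\to0$. Talagrand's tightness example, a small half-space against its dual, gives the constant $1$ and is therefore not extremal.

The lower bounds build on earlier arguments. As in~\cite{KMS2}, we write the covariance as an integral along the noise semigroup and apply a form of reverse hypercontractivity to each pair of partial derivatives. From Eldan~\cite{Eldan} we take the idea of treating the smoothed derivatives as probability densities, controlling them by the transportation inequality and their $L^2$ norms, and averaging over the coordinates by Jensen's inequality. The main new points are the ordering of the coordinates, which turns these estimates into an explicit bound, and the matching construction.

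\medskip

Section~\ref{sec:rev} contains the semigroup estimates. In Section~\ref{sec:lower} we prove Theorems~\ref{thm:main} and~\ref{thm:sharp} and compare them with the earlier bounds. Theorem~\ref{thm:tight} is proved in Section~\ref{sec:tight}. Section~\ref{sec:other} treats other product spaces, and Section~\ref{sec:open} lists what remains open.

\section{Reverse Hypercontractivity with Barycenters}\label{sec:rev}

For $\rho\in[0,1]$, let $T_\rho$ be the noise operator on $\Omega$. Thus $T_\rho f(x)=\E[f(Y)\mid X=x]$, where $X$ and $Y$ are $\rho$-correlated Gaussian vectors or $\rho$-correlated uniform points of the cube. It multiplies the degree-$k$ part $f_k$ of the Hermite or Walsh expansion of $f$ by $\rho^k$. A \emph{density} is a nonnegative $u\in L^2(\Omega)$ with $\E u=1$; then $m(u)$ is its barycenter.

We use two published results.
\begin{itemize}
\item \emph{Talagrand's transportation inequality}~\cite{TalT}. For a density $u$ on Gaussian space there is a coupling of $\Gamma\sim\mun$ and $X\sim u\,d\mun$ with $\E|X-\Gamma|^2\le2\E[u\log u]$.
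\item \emph{The Bentkus--Dzindzalieta bound}~\cite{BD}. If $x$ is uniform on the cube and $|\theta|=1$, then $\prob[\ip\theta x\ge y]\le4\bar\Phi(y)$ for all $y>0$.
\end{itemize}

The first lemma is a variant of Borell's reverse hypercontractive inequality~\cite{Borell} that keeps track of barycenters. Sharp improvements of Borell's inequality for even or centered functions are due to Nakamura and Tsuji~\cite{NT} and to Cordero-Erausquin, Fradelizi and Langharst~\cite{CFL}. The cruder form that we need has a short proof, using a coupling like the ``shadow'' of Eckstein and Nutz~\cite{EN}.

\begin{lemma}\label{lem:rev}
Let $u,v$ be densities on $\Omega$ with $\E u^2\le e^\alpha$ and $\E v^2\le e^\beta$. For $0\le\rho\le1/3$,
\[
\E[u\,T_\rho v]\ge\exp\big(\rho\ip{m(u)}{m(v)}-11\rho^2(\alpha+\beta)\big).
\]
\end{lemma}

\begin{proof}
We begin with Gaussian space. By Jensen's inequality, $\E[u\log u]\le\log\E u^2\le\alpha$, and likewise for $v$. Let $(\Gamma,X)$ and $(\Gamma',Y)$ be transportation couplings for $u$ and $v$, independent under a law $\prob_0$. Put $U=X-\Gamma$ and $V=Y-\Gamma'$. Then
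\[
\E U=m(u),\quad \E V=m(v),\quad \E|U|^2\le2\alpha,\quad \E|V|^2\le2\beta .
\]
In particular,
\begin{equation}\label{eq:mm}
|\ip{m(u)}{m(v)}|\le2\sqrt{\alpha\beta}\le\alpha+\beta .
\end{equation}

Fix $\tau\in[0,1/2]$. The kernel of $T_\tau$ with respect to $\mun$ is
\[
K(x,y)=(1-\tau^2)^{-n/2}\exp\Big(\frac{2\tau\ip xy-\tau^2(|x|^2+|y|^2)}{2(1-\tau^2)}\Big).
\]
Let $\prob_1$ have density $K(\Gamma,\Gamma')$ with respect to $\prob_0$. Under $\prob_1$, each of the pairs $(\Gamma,X)$ and $(\Gamma',Y)$ keeps its law, $\Gamma$ and $\Gamma'$ are $\tau$-correlated, and $X,\Gamma,\Gamma',Y$ is a Markov chain. By Jensen's inequality,
\[
\log\E[u\,T_\tau v]=\log\E_0K(X,Y)=\log\E_1\frac{K(X,Y)}{K(\Gamma,\Gamma')}\ge\E_1\log\frac{K(X,Y)}{K(\Gamma,\Gamma')} .
\]
Substitute $X=\Gamma+U$ and $Y=\Gamma'+V$. The Markov property gives $\E_1\ip U{\Gamma'}=\tau\E\ip U\Gamma$ and $\E_1\ip V\Gamma=\tau\E\ip V{\Gamma'}$. Hence the terms linear in $U$ and $V$ cancel, and the right side equals
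\[
\frac{2\tau\,\E_1\ip UV-\tau^2(\E|U|^2+\E|V|^2)}{2(1-\tau^2)} .
\]
Let $\bar U(\Gamma)=\E[U\mid\Gamma]$ and $\bar V(\Gamma')=\E[V\mid\Gamma']$. Since $T_\tau$ has norm $\tau$ on mean-zero functions,
\[
\E_1\ip UV=\E\ip{\bar U}{T_\tau\bar V}\ge\ip{m(u)}{m(v)}-\tau(\alpha+\beta).
\]
Using \eqref{eq:mm} and $(2+\tau)/(1-\tau^2)\le4$, we obtain
\begin{equation}\label{eq:gauss}
\begin{split}
\log\E[u\,T_\tau v]&\ge\frac{\tau\ip{m(u)}{m(v)}-2\tau^2(\alpha+\beta)}{1-\tau^2}\\
&\ge\tau\ip{m(u)}{m(v)}-4\tau^2(\alpha+\beta).
\end{split}
\end{equation}
This proves the Gaussian case.

On the cube, let $\tilde u(x)=u(\operatorname{sgn}x_1,\dots,\operatorname{sgn}x_n)$, define $\tilde v$ likewise, and put $\tau=\sin(\pi\rho/2)\le1/2$. The signs of $\tau$-correlated Gaussians are $\rho$-correlated, so $\E[u\,T_\rho v]=\E[\tilde u\,T_\tau\tilde v]$. Also $m(\tilde u)=\sqrt{2/\pi}\,m(u)$, so
\[
\rho\ip{m(u)}{m(v)}=\frac{\pi\rho}2\ip{m(\tilde u)}{m(\tilde v)} .
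\]
Apply \eqref{eq:gauss} and \eqref{eq:mm} to $\tilde u,\tilde v$. The claim follows because $4\tau^2\le10\rho^2$ and $|\tau-\pi\rho/2|\le(\pi\rho/2)^3/6\le\rho^2$.
\end{proof}

Next comes a version of the level-one inequality with its second-order term. For $\alpha\ge3$ set
\[
\kappa(\alpha)=2\alpha-\log\alpha+6 .
\]
Then $\kappa(\alpha)\le4\alpha$ and $0<\kappa'<2$. Moreover $\log\kappa$ is concave, since $\kappa\kappa''\le4/3<(\kappa')^2$.

\begin{lemma}\label{lem:level}
If $u$ is a density on $\Omega$ with $\E u^2\le e^\alpha$ and $\alpha\ge3$, then $|m(u)|^2\le\kappa(\alpha)$.
\end{lemma}

\begin{proof}
Choose a unit vector $\theta$ with $\ip\theta{m(u)}=|m(u)|$, and let $Z=\ip\theta x$. In both spaces $\prob[|Z|>y]\le8\phi(y)/y$. Let $t=\sqrt{2\alpha-\log\alpha}\ge\sqrt\alpha$. Then
\[
\E(Z^2-t^2)_+^2\le\int_0^\infty2y\cdot\frac{8\phi(t)}te^{-y/2}\,dy=\frac{64\phi(t)}t\le36e^{-\alpha}.
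\]
By Cauchy--Schwarz, $|m(u)|^2\le\E[uZ^2]\le t^2+\E[u(Z^2-t^2)_+]\le t^2+6$.
\end{proof}

Both of our lower bounds follow from the next estimate.

\begin{proposition}\label{prop:master}
Let $f,g:\Omega\to[0,1]$ be increasing, let $a=m(f)$ and $b=m(g)$, and let $0<\delta<1$. There are numbers $\alpha_i,\beta_i\ge3$ such that
\begin{equation}\label{eq:budget}
\sum_ia_i^2e^{\alpha_i}\le\frac{e^2}\delta,\qquad\sum_ib_i^2e^{\beta_i}\le\frac{e^2}\delta,
\end{equation}
and
\begin{equation}\label{eq:master}
\cov(f,g)\ge(1-\delta)\sum_ia_ib_i\int_0^{1/3}e^{-\rho\sqrt{\kappa(\alpha_i)\kappa(\beta_i)}-11\rho^2(\alpha_i+\beta_i)}\,d\rho .
\end{equation}
\end{proposition}

\begin{proof}
On the cube, let $\partial_i$ be half the difference between the values at $x_i=1$ and $x_i=-1$. For $0<\sigma<1$, the functions $F=T_\sigma f$ and $G=T_\sigma g$ are increasing, and in the Gaussian case they are smooth. The function $\psi(z)=\E[f\,T_zg]=\sum_kz^k\E[f_kg_k]$ is continuous on $[0,1]$. The orthogonal expansion gives
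\[
\sigma^2\psi'(\sigma^2\rho)=\sum_i\E[\partial_iF\,T_\rho\partial_iG]\ge0\qquad(0\le\rho\le1).
\]
As $\sigma$ is arbitrary, $\psi$ is nondecreasing, a fact observed in~\cite{KMS2,KKM}. Therefore
\begin{equation}\label{eq:rep}
\cov(f,g)\ge\psi(\sigma^2)-\psi(0)=\sum_i\int_0^1\E[\partial_iF\,T_\rho\partial_iG]\,d\rho .
\end{equation}

Take $\sigma^2=1-\delta$, and note that $\E\partial_iF=\sigma a_i$. If $a_i>0$, let $u_i=\partial_iF/(\sigma a_i)$, which is a density, and let $\alpha_i=3+\log\E u_i^2$. If $a_i=0$, let $\alpha_i=3$. Define $v_i$ and $\beta_i$ from $g$ in the same way. Then
\[
\sum_{i:\,a_i>0}a_i^2\,\E u_i^2\le\sum_{k\ge1}k(1-\delta)^{k-1}\E f_k^2\le\frac{\var(f)}\delta\le\frac1{4\delta},
\]
which gives \eqref{eq:budget}. When $a_ib_i>0$, the $i$-th integrand in \eqref{eq:rep} is $(1-\delta)a_ib_i\E[u_iT_\rho v_i]$. Now \eqref{eq:master} follows from Lemmas~\ref{lem:rev} and~\ref{lem:level}.
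\end{proof}

\section{Refined Correlation Inequalities}\label{sec:lower}

We prove the lower bounds in the following functional form.

\begin{theorem}\label{thm:func}
Let $f,g:\Omega\to[0,1]$ be increasing, with $a=m(f)$, $b=m(g)$ and $W=\ip ab>0$. Put $L=\log(1/W)$. Then:
\begin{enumerate}
\item[(i)] $\cov(f,g)\ge c\,\Psi(a,b)$, where $c>0$ is universal;
\item[(ii)] $\cov(f,g)\ge W/(2L+\log L+100)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is part (i) for indicators, since $\Psi(a,b)=0$ when $W=0$.

\subsection{The Ordered Bound}

\begin{proof}[Proof of Theorem~\ref{thm:func}(i)]
Apply Proposition~\ref{prop:master} with $\delta=1/2$, so that both sums in \eqref{eq:budget} are at most $e^3$. For $\rho\le(\alpha_i\beta_i)^{-1/2}$, which is at most $1/3$, the exponent in \eqref{eq:master} is at least $-4-22/3$. Hence
\begin{equation}\label{eq:ab}
\cov(f,g)\ge\frac{e^{-12}}2\sum_i\frac{a_ib_i}{\sqrt{\alpha_i\beta_i}} .
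\end{equation}

Order the coordinates as in Definition~\ref{def:psi}. Those with $a_i=0$ come first and those with $b_i=0$ come last, so deleting them does not change $\Psi=\Psi(a,b)$. We delete them. Put $\ell_i=\log(e/S_i)$ and $\ell_i'=\log(e/S_i')$. These numbers are at least $1$; the first sequence decreases and the second increases.

Let $\mathcal B=\{j:\alpha_j>6\ell_j\}$. For every $i$, the bound \eqref{eq:budget} gives
\[
\sum_{j\le i,\ j\in\mathcal B}\frac{a_j^2}{\sqrt{\ell_j}}\le e^{-6\ell_i}\sum_ja_j^2e^{\alpha_j}\le e^{-3}S_i^6\le\frac{S_i^2}8 .
\]
On the other hand $\sqrt{\ell_j}\le e^{\ell_j-1}=1/S_j$, so
\[
\sum_{j\le i}\frac{a_j^2}{\sqrt{\ell_j}}\ge\sum_{j\le i}a_j^2S_j\ge\frac{S_i^2}2 .
\]
Thus $\mathcal B$ carries at most a quarter of the weight $a_j^2/\sqrt{\ell_j}$ in every initial segment. By the choice of order, the positive sequence $b_j/(a_j\sqrt{\ell_j'})$ is nonincreasing. Summation by parts against this sequence yields
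\[
\sum_{j\in\mathcal B}\frac{a_jb_j}{\sqrt{\ell_j\ell_j'}}\le\frac\Psi4 .
\]
The same argument with the order reversed shows that the indices with $\beta_j>6\ell_j'$ also contribute at most $\Psi/4$. The remaining indices contribute at least $\Psi/2$, and they satisfy $\sqrt{\alpha_j\beta_j}\le6\sqrt{\ell_j\ell_j'}$. The sum in \eqref{eq:ab} is therefore at least $\Psi/12$.
\end{proof}

\subsection{The Sharp Form of Talagrand's Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:func}(ii)]
Since $|a|^2\le\var(f)\le1/4$, and likewise for $b$, we have $L\ge\log4$. Apply Proposition~\ref{prop:master} with $\delta=1/(L+1)$, and put
\[
\omega_i=\frac{a_ib_i}W,\qquad\gamma_i=\frac{\alpha_i+\beta_i}2,\qquad\Lambda=L+\log(L+1)+2>3 .
\]
The $\omega_i$ sum to $1$. By \eqref{eq:budget} and Cauchy--Schwarz, $\sum_i\omega_ie^{\gamma_i}\le e^\Lambda$. It follows that $\sum_i\omega_i\gamma_i\le\Lambda$ and $\sum_i\omega_i(\gamma_i-\Lambda)_+\le1$. Since $\log\kappa$ is concave and $0<\kappa'<2$,
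\[
\sum_i\omega_i\sqrt{\kappa(\alpha_i)\kappa(\beta_i)}\le\sum_i\omega_i\kappa(\gamma_i)\le\kappa(\Lambda)+2=:N .
\]
Note that $\Lambda\le N$. Jensen's inequality in \eqref{eq:master} now gives
\[
\cov(f,g)\ge(1-\delta)W\int_0^{1/22}e^{-N(\rho+22\rho^2)}\,d\rho .
\]
Substitute $y=\rho/(1-22\rho)$. Then $\rho+22\rho^2\le y$ and $d\rho=(1+22y)^{-2}dy\ge e^{-44y}dy$, so the integral is at least $1/(N+44)$. Finally, for $L\ge\log 4$,
\[
\frac{N+44}{1-\delta}\le\Big(1+\frac1L\Big)\big(2L+\log(L+1)+56\big)\le2L+\log L+100 .\qedhere
\]
\end{proof}

The matching example is a Gaussian version of the tribes function and its dual, which Keller~\cite{Keller} used to show that \eqref{eq:tal} is tight up to a constant.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Only the converse remains. For large $n$, define $s$ by $\bar\Phi(s)=p=1/n$, and let
\[
A=\{x:\max_ix_i>s\},\qquad B=\{x:\min_ix_i\ge-s\}.
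\]
All influences of both sets equal $\phi(s)(1-p)^{n-1}$. So $W=n\phi(s)^2(1-p)^{2n-2}$, which tends to $0$. Since $p<\phi(s)/s$,
\[
\cov(A,B)=(1-p)^{2n}-(1-2p)^n\le np^2(1-p)^{2n-2}<\frac W{s^2}.
\]
Also $W\ge e^{-2}s\phi(s)$, so $L\le s^2/2-\log s+3$. For large $n$ this gives $\log L\le2\log s$, and hence $0<2L+\log L-6\le s^2$. This proves the Gaussian case.

For the cube, fix such an $n$. For $y\in\{-1,1\}^{nk}$ put $X_i=k^{-1/2}\sum_{j\le k}y_{ij}$, and let $A_k=\{y:X\in A\}$ and $B_k=\{y:X\in B\}$. By symmetry,
\[
\ip{m(A_k)}{m(B_k)}=\sum_i\E[X_i\1_A(X)]\,\E[X_i\1_B(X)].
\]
The boundaries of $A$ and $B$ are null, and $\E X_i^2=1$. By the central limit theorem, this sum tends to $W$ and $\cov(A_k,B_k)\to\cov(A,B)$. The strict inequality therefore persists for large $k$.
\end{proof}

\subsection{Comparison with the Earlier Bounds}\label{sec:compare}

\begin{proposition}\label{prop:compare}
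Let $a,b$ be as in Definition~\ref{def:psi}, with $W=\ip ab>0$. Then
\[
\Psi(a,b)\ge\frac W{2\log(16e/W^2)},\qquad
\Psi(a,b)\ge\frac12\sum_i\frac{a_ib_i}{\sqrt{\log(e/a_i)\log(e/b_i)}} .
\]
If $a$ and $b$ are proportional, then also
\[
\Psi(a,b)\ge\frac W{2\sqrt{\log(4e/|a|^2)\log(4e/|b|^2)}} .
\]
\end{proposition}

\begin{proof}
The second bound follows from $S_i\ge a_i^2$ and $S_i'\ge b_i^2$. For the others, call $i$ \emph{central} if both $\sum_{j\le i}a_jb_j$ and $\sum_{j\ge i}a_jb_j$ are at least $W/4$. The central indices contribute at least $W/2$ to $\sum_ia_ib_i$. By Cauchy--Schwarz, they satisfy $S_i,S_i'\ge W^2/16$. In the proportional case they satisfy $S_i\ge|a|^2/4$ and $S_i'\ge|b|^2/4$.
\end{proof}

\begin{example}
Let $a_i=1/(4\sqrt n)$ and $b_i=1/(4n\sqrt i)$. Then $W\asymp1/n$, the bounds \eqref{eq:tal} and \eqref{eq:kms} are both of order $W/\log n$, and Theorem~\ref{thm:kkm} does not apply. The indices $i\ge n/2$ alone show that $\Psi(a,b)\ge cW/\sqrt{\log n}$.
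\end{example}

\section{Sets with Prescribed Influences and Small Correlation}\label{sec:tight}

In this section we work in Gaussian space and prove Theorem~\ref{thm:tight}. The idea is to let $A$ depend only on the upper tails of the coordinates, and $B$ only on the lower tails.

The \emph{dual} of an increasing set $A$ is the increasing set $A^*=\{x:-x\notin A\}$. It satisfies $A^{**}=A$, $m(A^*)=m(A)$ and $\cov(A^*,B^*)=\cov(A,B)$. For increasing sets $A_1,A_2,B$, the Harris--FKG inequality gives $\cov(A_1\cap A_2,B)\ge0$, and hence
\begin{equation}\label{eq:subadd}
\cov(A_1\cup A_2,B)\le\cov(A_1,B)+\cov(A_2,B).
\end{equation}
We write $x\vee y=\max(x,y)$. The Mills ratio $R(s)=\bar\Phi(s)/\phi(s)$ is decreasing on $\Real$, and $R(s)\le1/s$ for $s>0$. The function $h(w)=\phi(\Phi^{-1}(w))$ is concave on $[0,1]$ and increasing on $[0,1/2]$, with $h(0)=0$. A half-line of measure $w$ has influence $h(w)$.

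We use two building blocks. The first handles the coordinates for which $S_i$ is small.

\begin{lemma}\label{lem:rare}
Let $0<\eps\le1/8$, $M\ge0$ and $J\subset\{1,\dots,n\}$, and let $s_i\ge M$ for $i\in J$. For each $\lambda\in[0,\infty)^J$ with $|\lambda|\le1/4$ there is an increasing set $E_\lambda$, depending only on $(x_i\vee s_i)_{i\in J}$, with the following properties.
\begin{enumerate}
\item[(i)] $\mun(E_\lambda)\le3\eps$, and both $\mun(E_\lambda)$ and $m(E_\lambda)$ are continuous in $\lambda$.
\item[(ii)] For $i\in J$ we have $m_i(E_\lambda)\ge\eps\lambda_i\phi(s_i)/4$, and $m_i(E_\lambda)=0$ if $\lambda_i=0$.
\item[(iii)] Let $D$ be an increasing set that, for each $i\in J$, depends on $x_i$ only through $x_i\vee t_i$, where $t_i\ge-M$. Then
\[
\cov(E_\lambda,D^*)\le\frac4{\Phi(-M)}\sum_{i\in J}\lambda_i\phi(s_i)\,m_i(D)\,R(s_i)R(t_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
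All indices in this proof range over $J$. Let $p_i=\bar\Phi(s_i)\le1/2$ and $\xi_i=\1\{x_i>s_i\}$. Define $\bar w_i\in[0,1/2]$ by $h(\bar w_i)=\lambda_i\phi(s_i)=\lambda_ih(p_i)$. By concavity, $\bar w_i\le\lambda_ip_i\le1/8$. Put
\[
w_i=\frac{\eps\,\bar w_i}{\max(\eps,\sum_j\bar w_j)},\qquad\text{so that}\qquad w_i\le\lambda_ip_i,\quad\sum_iw_i\le\eps .
\]
Let $\Theta(\xi)$ be $2+\sum_j\lambda_j(\xi_j-p_j)$ truncated to the interval $[1,3]$, and define
\[
E_\lambda=\{x:\ \bar\Phi(x_j)<w_j\Theta(\xi)\text{ for some }j\}.
\]
This set is increasing and has measure at most $3\eps$. Since $3w_j\le p_j$, the $j$-th condition can hold only when $x_j>s_j$. So $E_\lambda$ depends only on the variables $x_j\vee s_j$.

Put $\zeta_j=w_j\xi_j/p_j\in[0,1/4]$. These variables are independent and $\E\zeta_j=w_j$. Given $\xi_j=1$, the variable $\bar\Phi(x_j)$ is uniform on $(0,p_j)$. Therefore
\begin{equation}\label{eq:F}
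F(\xi):=\prob[E_\lambda\mid\xi]=1-\prod_j\big(1-\Theta(\xi)\zeta_j\big).
\end{equation}

Fix $i$. Let $\Theta_0\le\Theta_1$ be the values of $\Theta$ when $\xi_i$ is set to $0$ and to $1$, and let $Q(y)=\prod_{j\ne i}(1-y\zeta_j)$. Let $Y=\min_{j\ne i}\bar\Phi(x_j)/w_j$, with $1/0=\infty$. Then $\prob[Y\ge y\mid\xi]=Q(y)$ for $0\le y\le3$. The fiber of $E_\lambda$ in direction $i$ is
\begin{itemize}
\item the whole line, if $Y<\Theta_0$;
\item the half-line $(s_i,\infty)$, if $\Theta_0\le Y<\Theta_1$;
\item a half-line of measure $w_i\Theta_1$, if $Y\ge\Theta_1$.
\end{itemize}
Consequently
\begin{equation}\label{eq:infl}
m_i(E_\lambda)=\phi(s_i)\,\E\big[Q(\Theta_0)-Q(\Theta_1)\big]+\E\big[h(w_i\Theta_1)Q(\Theta_1)\big].
\end{equation}
The expectations of \eqref{eq:F} and in \eqref{eq:infl} are finite sums of continuous functions of $\lambda$. This proves (i).

\medskip
\noindent\emph{Proof of (ii).} If $\lambda_i=0$, then $E_\lambda$ does not depend on $x_i$. For the lower bound, suppose first that $w_i\ge\eps\bar w_i$. Since $w_i\Theta_1\le3/8$, we have
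\[
h(w_i\Theta_1)\ge h(w_i)\ge\eps h(\bar w_i)=\eps\lambda_i\phi(s_i).
\]
Also $\E Q(\Theta_1)\ge1-3\eps\ge5/8$. So the second term of \eqref{eq:infl} is large enough.

Suppose now that $w_i<\eps\bar w_i$. Then $\sum_jw_j=\eps$ and $\sum_{j\ne i}w_j\ge7\eps/8$. For $j\ne i$, let $\mathcal N_j$ be the event
\[
\Big|\sum_{k\ne i,j}\lambda_k(\xi_k-p_k)\Big|\le\frac12 .
\]
By Chebyshev's inequality, $\prob[\mathcal N_j]\ge15/16$. On $\mathcal N_j$ no truncation occurs, so $\Theta_1-\Theta_0=\lambda_i$. For $0\le y\le3$ we have $-Q'(y)\ge\sum_{j\ne i}\zeta_j\prod_{k\ne i,j}(1-3\zeta_k)$. Hence
\[
Q(\Theta_0)-Q(\Theta_1)\ge\lambda_i\sum_{j\ne i}\zeta_j\Big(\1_{\mathcal N_j}-3\sum_{k\ne i,j}\zeta_k\Big).
\]
The expression in parentheses is independent of $\zeta_j$. The expectation of the right side is thus at least $\lambda_i\cdot\frac{7\eps}8\cdot(\frac{15}{16}-\frac38)\ge\eps\lambda_i/4$, and the first term of \eqref{eq:infl} is large enough.

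\medskip
\noindent\emph{Proof of (iii).} For a function on $\{0,1\}^J$, let $\Delta_i$ denote the difference between its values when the $i$-th variable is $1$ and $0$. Since $\Theta_1-\Theta_0\le\lambda_i$ and $|Q'|\le\sum_{j\ne i}\zeta_j$ on $[0,3]$, formula \eqref{eq:F} gives
\begin{equation}\label{eq:DF}
\Delta_iF=Q(\Theta_0)-Q(\Theta_1)\Big(1-\frac{\Theta_1w_i}{p_i}\Big)\le\lambda_i\Big(3+\sum_{j\ne i}\zeta_j\Big).
\end{equation}

Let $\eta_i=\1\{x_i<-t_i\}$ and $q_i=\E\eta_i=\bar\Phi(t_i)$. Then $\xi_i\eta_i=0$, because $-t_i\le M\le s_i$. The complement of $D^*$ is $-D$, and $G(\eta)=\prob[-D\mid\eta]$ is increasing in $\eta$. Given $(\xi,\eta)$, the event $E_\lambda$ depends only on the coordinates with $\xi_i=1$, and $-D$ does not depend on these coordinates. So the two events are conditionally independent, with probabilities $F(\xi)$ and $G(\eta)$. Thus
\[
\cov(E_\lambda,D^*)=\E F\,\E G-\E[F(\xi)G(\eta)].
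\]

Replace the law of each pair $(\xi_i,\eta_i)$ by the product of its marginals, one index at a time. Since $\cov(\xi_i,\eta_i)=-p_iq_i$, we get
\[
\cov(E_\lambda,D^*)=\sum_ip_iq_i\,\E^{(i)}\big[\Delta_iF(\xi)\,\Delta_iG(\eta)\big].
\]
Here, under $\E^{(i)}$, the pairs $(\xi_j,\eta_j)$ are independent, and each has either its original law or the product law. In particular $\eta$ has its original law, and
\[
\E^{(i)}[\zeta_j\mid\eta]\le\frac{w_j}{1-q_j}\le\frac{w_j}{\Phi(-M)} .
\]
Since $\Delta_iG\ge0$, it follows from \eqref{eq:DF} that
\[
\cov(E_\lambda,D^*)\le\frac4{\Phi(-M)}\sum_i\lambda_ip_i\,q_i\,\E\Delta_iG .
\]

Finally, $\E\Delta_iG=\prob[D\mid x_i>t_i]-\prob[D\mid x_i\le t_i]$. A fiber of $D$ in direction $i$ that is neither empty nor full is a half-line with endpoint $y\ge t_i$. It contributes $\bar\Phi(y)\le\phi(y)R(t_i)$ to $q_i\E\Delta_iG$, and $\phi(y)$ to $m_i(D)$. Hence $q_i\E\Delta_iG\le m_i(D)R(t_i)$. As $p_i=\phi(s_i)R(s_i)$, this proves (iii).
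\end{proof}

The second building block is a half-space in truncated variables. We find it by a duality argument of Neyman--Pearson type.

\begin{lemma}\label{lem:half}
For each $0<r_1<1/\sqrt{2\pi}$ there is $M\ge1$ with the following property. For every $n$ and every $v\in[0,\infty)^n$ with $|v|<r_1$, there is an increasing set $H_v$, depending only on the variables $x_i\vee(-M)$ with $v_i>0$, such that $m(H_v)=v$ and $\mun(H_v)\le|v|/r_1$. Moreover, $\mun(H_v)$ is continuous in $v$.
\end{lemma}

\begin{proof}
Let $Z_i=\E[x_i\mid x_i\vee(-M)]$. This is an increasing function of $x_i$ with mean zero. It equals $x_i$ when $x_i>-M$, and it is a negative constant otherwise. Choose $M\ge1$ so that $\|x_1-Z_1\|_2\le1/\sqrt{2\pi}-r_1$. Then for all $\theta\in\Real^n$,
\[
\E\ip\theta Z_+\ge\E\ip\theta x_+-\|\ip\theta{x-Z}\|_2\ge r_1|\theta| .
\]
For $v\in\Real^n$ with $|v|\le r_1$, define
\[
\Xi(v)=\sup_{\theta\in[0,\infty)^n}\Big(\ip\theta v-\E\big(\ip\theta Z-1\big)_+\Big).
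\]
The objective vanishes at $\theta=0$ and is at most $1-(r_1-|v|)|\theta|$. So $\Xi$ is convex, $0\le\Xi\le1$, and $\Xi(0)=0$. Hence $\Xi(v)\le|v|/r_1$, and $\Xi$ is continuous in the open ball.

Let $v$ be as in the lemma. The supremum is attained at some $\theta$. If $v_i=0$, then by Jensen's inequality setting $\theta_i=0$ does not decrease the objective. So we may assume that $\theta_i=0$ whenever $v_i=0$. Put
\[
H_v=\{x:\ip\theta Z>1\}.
\]
The equality $\ip\theta Z=1$ requires $x_i>-M$ for some $i$ with $\theta_i>0$, and thus has probability zero. The objective is therefore differentiable at $\theta$, with partial derivatives $v_i-\E[Z_i\1_{H_v}]=v_i-m_i(H_v)$. If $\theta_i>0$, this derivative vanishes. If $\theta_i=0$, it is nonpositive and $m_i(H_v)=0$, so $v_i=0$. Thus $m(H_v)=v$. Finally,
\[
\Xi(v)=\E[\ip\theta Z\1_{H_v}]-\E[(\ip\theta Z-1)\1_{H_v}]=\mun(H_v).\qedhere
\]
\end{proof}

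We also need the Poincar\'e--Miranda theorem~\cite{Kulpa}. It states that a continuous map from a box in $\Real^d$ to $\Real^d$ has a zero if, for each $i$, its $i$-th component is nonpositive on the lower $i$-th face and nonnegative on the upper $i$-th face.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Choose $r_1\in(r,1/\sqrt{2\pi})$ and $0<\eps\le1/8$ with $r\le(1-3\eps)(1-\eps)r_1$. Let $M$ be given by Lemma~\ref{lem:half}. Choose $\delta>0$ with
\[
\delta^{1/4}\le\phi(M),\qquad32\eps^{-4}\sqrt\delta\le1/16 .
\]
Below, $C$ denotes constants depending only on $r$. Order the coordinates as in Definition~\ref{def:psi}; our sets will not depend on the discarded ones. Put
\begin{align*}
J&=\{i:0<S_i\le\delta\},&K&=\{i:S_i>\delta\},\\
J'&=\{i:0<S_i'\le\delta\},&K'&=\{i:S_i'>\delta\}.
\end{align*}
Then $J\cup K$ is the support of $a$, and $J'\cup K'$ is the support of $b$.

Suppose first that some $i$ lies in $K\cap K'$. Since $a_kb_j\ge a_jb_k$ for $j\le k$,
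\[
\ip ab^2\ge\sum_{j\le i}\sum_{k\ge i}a_jb_j\,a_kb_k\ge\sum_{j\le i}\sum_{k\ge i}a_j^2b_k^2=S_iS_i'>\delta^2 .
\]
By Proposition~\ref{prop:compare}, $\Psi(a,b)\ge1/C$. Hence $A=H_a$ and $B=H_b$ satisfy the theorem. From now on we assume that $K\cap K'=\emptyset$.

\medskip
\noindent\emph{The thresholds.} For $i\in J$ define $s_i\ge M$ by $\phi(s_i)=S_i^{1/4}$. For $i\notin J$ put $s_i=-M$. Then
\begin{equation}\label{eq:R}
R(s_i)\le\frac C{\sqrt{\log(e/S_i)}}\qquad(i\in J\cup K).
\end{equation}
Indeed, for $i\in J$ we have $R(s_i)\le1/s_i$ and $\log(e/S_i)\le7s_i^2$, while for $i\in K$ we have $S_i>\delta$. Define $t_i$ from $J'$ and $S_i'$ in the same way; it satisfies the analogue of \eqref{eq:R}.

\medskip
\noindent\emph{Matching the influences.} For $i\in J$ let $\bar\lambda_i=4\eps^{-2}a_i/\phi(s_i)$. Since $a_i^2/\sqrt{S_i}\le2(\sqrt{S_i}-\sqrt{S_{i-1}})$,
\[
\sum_{i\in J}\bar\lambda_i^2=16\eps^{-4}\sum_{i\in J}\frac{a_i^2}{\sqrt{S_i}}\le32\eps^{-4}\sqrt\delta\le\frac1{16}.
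\]
So Lemma~\ref{lem:rare} applies to every $\lambda$ in the box $\prod_{i\in J}[0,\bar\lambda_i]$. For such $\lambda$, define $v=v(\lambda)$ by $v_i=a_i/(1-\mun(E_\lambda))$ for $i\in K$, and $v_i=0$ otherwise. Then $|v|\le(1-\eps)r_1$, so $\mun(H_v)\le1-\eps$.

Let $A_\lambda=E_\lambda\cup H_{v(\lambda)}$. The two parts depend on the disjoint sets of coordinates $J$ and $K$. Therefore $m_i(A_\lambda)=a_i$ for $i\notin J$, and
\[
m_i(A_\lambda)=m_i(E_\lambda)\big(1-\mun(H_{v(\lambda)})\big)\qquad(i\in J).
\]
The right side is continuous in $\lambda$. It vanishes when $\lambda_i=0$, and it is at least $\eps^2\bar\lambda_i\phi(s_i)/4=a_i$ when $\lambda_i=\bar\lambda_i$. By the Poincar\'e--Miranda theorem, $m(A_\lambda)=a$ for some $\lambda$ in the box. (If $J=\emptyset$, then $E_\lambda=\emptyset$ and there is nothing to solve.)

Write $A=E\cup H$ for this set. It depends only on the variables $x_i\vee s_i$. Moreover $\lambda_i\phi(s_i)\le Ca_i$ for $i\in J$, and $m_i(H)\le2a_i\1\{i\in K\}$. In the same way we construct $A'=E'\cup H'$ with $m(A')=b$, depending only on the variables $x_i\vee t_i$. Put $B=(A')^*$, so that $m(B)=b$.

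\medskip
\noindent\emph{The covariance.} By \eqref{eq:subadd} and duality,
\begin{align*}
\cov(A,B)&\le\cov\big(E,(A')^*\big)+\cov(A',H^*)\\
&\le\cov\big(E,(A')^*\big)+\cov(E',H^*)+\cov(H',H^*).
\end{align*}
The last term is zero, since $K\cap K'=\emptyset$. Apply Lemma~\ref{lem:rare}(iii) to the first term with $D=A'$, and to the second with $D=H$ and all thresholds of $D$ equal to $-M$. Recalling that $s_i=-M$ on $K$, we obtain
\[
\cov(A,B)\le C\sum_{i\in J}a_ib_iR(s_i)R(t_i)+C\sum_{i\in J'\cap K}a_ib_iR(s_i)R(t_i).
\]
By \eqref{eq:R} and its analogue for $t_i$, this is at most $C\,\Psi(a,b)$.
\end{proof}

\begin{remark}\label{rem:endpoint}
Let $n=2$, $a=(\eps,\sqrt{1-\eps^2})/\sqrt{2\pi}$ and $b=(1,0)/\sqrt{2\pi}$. For a unit vector $\theta$ we have $\ip\theta{m(A)}\le\E\ip\theta x_+=1/\sqrt{2\pi}$, with equality only if $A=\{\ip\theta x>0\}$ up to a null set. So $a$ and $b$ determine $A$ and $B$, and $\cov(A,B)=\arcsin(\eps)/(2\pi)$. On the other hand, $\Psi(a,b)\asymp\eps/\sqrt{\log(1/\eps)}$ as $\eps\to0$. Hence Theorem~\ref{thm:tight} does not extend to $r=1/\sqrt{2\pi}$.
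\end{remark}

\section{Other Probability Spaces}\label{sec:other}

The reduction of~\cite[Section~5]{KMS2} carries our lower bounds to every finite ordered product space. Let $\gamma$ be a probability measure on $[q]=\{1,\dots,q\}$. For $A\subset[q]^n$, let $A_i^x$ be its fiber through $x$ in direction $i$. With $h=\phi\circ\Phi^{-1}$ as before, the \emph{$h$-influence} of coordinate $i$ is $I_i^h(A)=\E\,h(\gamma(A_i^x))$, where $x\sim\gamma^{\otimes n}$.

\begin{corollary}
Let $A,B\subset[q]^n$ be increasing, with $a=(I^h_i(A))_i$, $b=(I_i^h(B))_i$ and $W=\ip ab>0$. Then, under $\gamma^{\otimes n}$,
\[
\cov(A,B)\ge\max\Big(c\,\Psi(a,b),\ \frac W{2\log(1/W)+\log\log(1/W)+100}\Big),
\]
where $c>0$ is universal.
\end{corollary}

\begin{proof}
Take a nondecreasing map $\Real\to[q]$ that pushes $\mu$ forward to $\gamma$, and apply it in each coordinate. The preimages of $A$ and $B$ are increasing and have the same covariance as $A$ and $B$. Their fibers are half-lines with the same measures as the original fibers, so their influence vectors are $a$ and $b$. Now apply Theorems~\ref{thm:main} and~\ref{thm:sharp}.
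\end{proof}

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item On the cube, Theorem~\ref{thm:sharp} is optimal, but Theorem~\ref{thm:main} is not tight for every pair of influence vectors. Conditioning on one coordinate shows that $\cov(A,B)\ge\max_ia_ib_i$ there. If $A$ is the AND of two coordinates, both of which have tiny influence on $B$, this is much larger than $\Psi(a,b)$. We have not determined the optimal bound on the cube for all $a$ and $b$.

\item How does $C_r$ grow as $r\to1/\sqrt{2\pi}$? More generally, is there a formula for the least covariance that is accurate uniformly up to this endpoint?

\item Let $\mathcal D(w)$ be the supremum of $W/\cov(A,B)$ over increasing pairs in Gaussian space with $W\ge w$. Does $\mathcal D(w)-2\log(1/w)-\log\log(1/w)$ converge as $w\to0$?
\end{enumerate}

\end{document}
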